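# Free Algebras for CSP with Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek and Plotkin showed that the finitary stable failures processes with results in a set $X$ form the free algebra over $X$ for a theory of the constructors of CSP. We extend their theorem to recursion, for every alphabet and every $\omega$-cpo of results. We first give a theory of mixed choice which, as they conjectured, accommodates concealment without divergence. There are exactly four consistent ways to relate its internal choice to divergence and the order, and we describe the free continuous algebras for all four. They correspond to the stable failures model, the failures/divergences model under each of its two orders, and a combination of the two models. In particular, the conjecture that the processes with countably many traces form the free continuous algebra over a set holds if, and only if, the alphabet is finite. In every case relabelling and concealment are homomorphisms, and the binary operators of CSP have polymorphic versions.

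## 1 Introduction

We determine the monads that arise when recursion is added to van Glabbeek and Plotkin's algebraic account of CSP [GP10]. That account divides the operators of CSP [BHR84, Ros98] into *constructors*, which form the signature of an equational theory, and *deconstructors*, such as concealment, which act on its free algebras. Its main theorem identifies the free algebra of the theory $\mathrm{CSP}(|,\Omega)$ over a set $X$ as the finitary stable failures processes with results in $X$. This yields a combination of CSP with Moggi's computational $\lambda$-calculus [Mog91], but without recursion.

For recursion one needs free algebras in $\omega$-cpos. Since a process may return a function, or another process, one needs them over $\omega$-cpos which are not discrete. Section 8 of [GP10] poses three problems about free algebras.

1. Show that the processes with countably many traces form the free continuous algebra over a discrete $\omega$-cpo, and treat more general $\omega$-cpos.
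2. Find a theory whose initial algebra is the finitely generable part of the failures/divergences model, and find its free algebras.
3. Show that taking *mixed choice* as a constructor permits a development without divergence. Deterministic external choice did not appear to do so.

We solve all three, although the statement proposed in the first needs correcting when the alphabet is infinite. We give a theory $\mathrm{MC}$ of mixed choice, and then add a constant $\Omega$, the axiom $\Omega\le x$, and any inequations in $\sqcap$ and $\Omega$. Only four consistent theories result. Our main result, Theorems 5.1 and 6.3, describes the free algebra of each over an arbitrary $\omega$-cpo $X$:

| Theory | Further axiom | Processes | Results after a trace lie in |
|---|---|---|---|
| lower | $x\sqcap\Omega=x$ | stable failures | the lower powerdomain of $X$ |
| upper | $x\sqcap y\le x$ | failures/divergences, refinement order | the upper powerdomain of $X$ |
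| strict | $x\sqcap\Omega=\Omega$ | failures/divergences, definedness order | the convex powerdomain of $X$ |
| convex | none | consistent pairs of a lower and a strict process | the lower and convex powerdomains |

The closest earlier work, apart from [GP10], is Hennessy's characterisation of acceptance trees as initial continuous algebras [Hen85, Hen88], together with De Nicola's axiomatisations of finite CSP [DeN85]. The case $X=\emptyset$ of our upper theory is essentially Hennessy's model of strong acceptance trees, in another signature. Those theories take binary external choice as a constructor, which prevents a direct homomorphic definition of concealment [GP10, Section 4]. Chen, Fokkink and van Glabbeek [CFG08] axiomatise failures semantics for open recursion-free terms in a CCS signature.

Ferreira and Hennessy [FH95] and Jeffrey [Jef95] give domains of processes that return values, with full abstraction as their aim. Ballenghien [Bal] proves the monad laws for failures/divergences processes with parameterised termination. Our concern is instead the universal property, as in Abadi and Plotkin's analysis of cooperative threads [AP10]. The definedness order is Roscoe's [Ros92], and models recording both stable failures and divergences were studied by Valmari and Tienari [VT95].

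Section 3 presents $\mathrm{MC}$ and finds its free algebras over sets. Section 4 classifies its extensions. Section 5 treats the lower theory and settles the first problem, and Section 6 treats the other three theories by a single argument. Section 7 deals with the deconstructors, and also proves that deterministic external choice does not suffice for them.

## 2 Technical preliminaries

An *$\omega$-cpo* is a partial order in which increasing sequences have lubs. It need not have a least element, and sets are regarded as discrete $\omega$-cpos. A *continuous algebra* for an inequational theory is an $\omega$-cpo with continuous operations satisfying the axioms. Homomorphisms of continuous algebras are always taken to be continuous. Such an algebra $M$ is *free over $X$*, with continuous unit $\eta\colon X\to M$, if every continuous map $g$ from $X$ to an algebra is $h\circ\eta$ for a unique homomorphism $h$.

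**Powerdomains.** Semilattice operations are written $\sqcap$. For a semilattice $S$ we write $S^0$ for $S$ with a new unit $0$ adjoined, and we extend maps by $0\mapsto0$.

The *convex powerdomain* $C(X)$ is the free continuous semilattice over $X$. The *upper powerdomain* $U(X)$ is the free one satisfying $x\sqcap y\le x$. Both exist for every $\omega$-cpo [HPP06], and we write their units as $x\mapsto\{x\}$. For $\omega$-algebraic $X$ they are the usual ideal completions of the Egli–Milner and Smyth preorders [AJ94]. We use only their universal properties.

A subset of $X$ is *closed* if it is downward closed and contains the lubs of its increasing sequences. The *lower powerdomain* $H(X)$ consists of the closures $\overline Y$ of the countable sets $Y\subseteq X$, ordered by inclusion. It is a semilattice under union, with unit $0=\emptyset$. It has countable joins, given by closures of unions, and the map $x\mapsto{\downarrow}x$ is continuous.

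**Lemma 2.1.** *Let $B$ be a partial order with countable joins and let $g\colon X\to B$ be continuous. Then $\bar g(\overline Y)=\bigvee g(Y)$ defines a map $H(X)\to B$ preserving countable joins.*

*Proof.* Each set $\{x\mid g(x)\le b\}$ is closed, so $g(Y)$ and $g(\overline Y)$ have the same upper bounds. Thus $\bar g$ is well defined. It preserves countable joins because $\bigvee_i\overline{Y_i}=\overline{\bigcup_iY_i}$. ∎

**Processes.** Fix any alphabet $A$. For a set $X$, an *$X$-process* [GP10] is a pair $(T,F)$, with $T\subseteq A^*\cup A^*X$ and $F\subseteq A^*\times\mathcal P(A)$, satisfying the following conditions, where $\mathrm{fut}(w)=\{a\in A\mid wa\in T\}$:

- (P1) $T$ contains $\varepsilon$ and is prefix-closed.
- (P2) If $(w,W)\in F$ then $w\in T$, and $(w,V)\in F$ for all $V\subseteq W$.
- (P3) If $(w,W)\in F$ and $V\subseteq A\setminus\mathrm{fut}(w)$ then $(w,W\cup V)\in F$.

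It is *finitary* if $T$ is finite, and *countable* if $T$ is countable.

A *menu* over a semilattice $B$ is a partial function $p\colon A\rightharpoonup B$ with finite domain. The menu $p+q$ has domain $\operatorname{dom}p\cup\operatorname{dom}q$. Its value is $p(a)\sqcap q(a)$ where both are defined, and otherwise whichever is defined. Menus form a semilattice under $+$, with the empty menu as unit.

The theory $\mathrm{CSP}(|,\Omega)$ has operations $\sqcap$, $\Box p$ and $\Box^\Omega p$. Here the finite set $\operatorname{dom}p$ is part of the operation symbol, and the $p(a)$ are the arguments. On $X$-processes, $\sqcap$ is componentwise union, and the deterministic external choice $\Box p$ is given by
$$T=\{\varepsilon\}\cup\{aw\mid w\in T_{p(a)}\},$$
$$F=\{(\varepsilon,W)\mid W\cap\operatorname{dom}p=\emptyset\}\cup\{(aw,W)\mid (w,W)\in F_{p(a)}\}.$$
The process $\Box^\Omega p$ is the same, except that it has no failures at $\varepsilon$. One puts $\mathtt{Stop}=\Box\emptyset$ and $\Omega=\Box^\Omega\emptyset$. We need the axioms of this theory only through the following result.

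**Theorem 2.2** ([GP10, Section 7]). *The finitary $X$-processes, with unit $x\mapsto(\{\varepsilon,x\},\emptyset)$, form the free $\mathrm{CSP}(|,\Omega)$-algebra over the set $X$.*

## 3 Mixed choice as a constructor

The theory $\mathrm{MC}$ has operations $x\sqcap y$, $\Box p$ and $p\rhd x$. The last offers the menu $p$ but may pass silently to $x$. It is the sliding choice of CSP [Ros98, Gla17], with its first argument restricted to a deterministic choice. The axioms are those of a semilattice for $\sqcap$, together with the following, for menus of variables $p$ and $q$:
$$\begin{array}{lrcll}
(\mathrm M1)&\emptyset\rhd x&=&x\\
(\mathrm M2)&p\rhd(q\rhd x)&=&(p+q)\rhd x\\
(\mathrm M3)&(p\rhd x)\sqcap y&=&p\rhd(x\sqcap y)\\
(\mathrm M4)&\Box p\sqcap\Box q&=&\Box(p+q)&(\operatorname{dom}p=\operatorname{dom}q)\\
(\mathrm M5)&p\rhd\Box q&=&\Box q\sqcap\Box(p+q)
\end{array}$$

These operations are interdefinable with the mixed choices $\Box_i\,\alpha_i.x_i$ of [GP10], in which each $\alpha_i$ is an action or $\tau$. Each of our operations is such a choice. Conversely, collect the visible summands of a mixed choice into a menu $p$, using $+$. The choice is then $\Box p$ if there is no $\tau$-summand, and $p\rhd\bigsqcap_{\alpha_i=\tau}x_i$ otherwise.

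From (M2) and (M3), and from (M4) and (M5), respectively, we obtain:
$$(p\rhd x)\sqcap(q\rhd y)=(p+q)\rhd(x\sqcap y),\tag{1}$$
$$p\rhd\Box q=\Box(p+q)\qquad(\operatorname{dom}p\subseteq\operatorname{dom}q).\tag{2}$$

### 3.1 Behaviours

All our free algebras come from one construction. For $L\subseteq A$ put $\langle L\rangle=\{W\subseteq A\mid W\cap L=\emptyset\}$. A *refusal family over $K\subseteq A$* is a possibly empty union of families $\langle L\rangle$, for finite $L\subseteq K$. By considering $A\setminus L$ one sees that
$$\langle L\rangle\subseteq\textstyle\bigcup_i\langle L_i\rangle\iff L_i\subseteq L\text{ for some }i.\tag{3}$$

Let $R$ be a semilattice with unit $0$, thought of as a semilattice of results. A *state* is a triple $(K,\rho,j)$, where $K\subseteq A$ is countable, $\rho$ is a refusal family over $K$, and $j\in R$. It is *proper* if $K$ is finite and $(\rho,j)\ne(\emptyset,0)$. States form a semilattice under
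$$(K,\rho,j)\sqcap(K',\rho',j')=(K\cup K',\rho\cup\rho',j\sqcap j').$$
We adjoin a new unit $\mathsf{no}$, for "not a trace", and an absorbing element $\bot$, for divergence.

A *behaviour over $R$* is a function $P$ from $A^*$ to this enlarged semilattice such that:

- $P(\varepsilon)\ne\mathsf{no}$;
- if $P(w)$ is $\mathsf{no}$ or $\bot$ then $P(wa)=P(w)$;
- if $P(w)=(K,\rho,j)$ then $P(wa)\neq\mathsf{no}$ exactly when $a\in K$.

Its *traces* are the words $w$ with $P(w)\ne\mathsf{no}$. Behaviours are closed under pointwise $\sqcap$.

Given a menu $p$ of behaviours and a state $(\operatorname{dom}p,\rho,j)$, the *node* $[p,\rho,j]$ is the behaviour with that state at $\varepsilon$, with value $p(a)(w)$ at $aw$ for $a\in\operatorname{dom}p$, and with value $\mathsf{no}$ elsewhere. Every behaviour with a proper state at $\varepsilon$ is a node in a unique way, and
$$[p,\rho,j]\sqcap[q,\rho',j']=[p+q,\rho\cup\rho',j\sqcap j'].\tag{4}$$
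We define
$$\Box p=[p,\langle\operatorname{dom}p\rangle,0],\qquad p\rhd P=[p,\emptyset,0]\sqcap P.$$

**Lemma 3.1.** *The behaviours over $R$ form an $\mathrm{MC}$-algebra.*

*Proof.* (M1) holds because $P(\varepsilon)\ne\mathsf{no}$, and (M3) is associativity. (M2) and (M4) follow from (4). Both sides of (M5) equal $[p+q,\langle\operatorname{dom}q\rangle,0]$, since $\langle\operatorname{dom}(p+q)\rangle\subseteq\langle\operatorname{dom}q\rangle$. ∎

**Lemma 3.2.** *Let $R$ consist of the countable subsets of a set $X$, under union. The behaviours over $R$ which never take the value $\bot$ correspond bijectively to the countable $X$-processes satisfying:*

(C) *if $(w,W)\in F$ then $(w,W')\in F$ for some cofinite $W'\supseteq W$.*

*The correspondence preserves $\sqcap$ and $\Box$, and takes $[p,\emptyset,0]$ to $\Box^\Omega p$. Condition (C) holds whenever all the sets $\mathrm{fut}(w)$ are finite.*

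*Proof.* Given a process, put $P(w)=(\mathrm{fut}(w),\{W\mid(w,W)\in F\},\{x\mid wx\in T\})$ for $w\in T\cap A^*$, and $P(w)=\mathsf{no}$ otherwise. For $W$ and $W'$ as in (C), the set $L=\mathrm{fut}(w)\setminus W'$ is finite and $W\in\langle L\rangle$. By (P3) and (P2), every member of $\langle L\rangle$ is refused at $w$. So the second component is a refusal family over $\mathrm{fut}(w)$.

Conversely, a refusal family over $K$ is closed under taking subsets and under adding actions outside $K$, and each of its members lies in a cofinite member. So the same formula recovers a countable process satisfying (C) from a behaviour. The operations agree by their definitions, and the last assertion follows from (P3). ∎

### 3.2 The free algebras

We next show that nodes can be imitated in any $\mathrm{MC}$-algebra $B$. Let $p$ be a menu over $B$, let $\rho$ be a refusal family over $\operatorname{dom}p$, and let $j\in B^0$, with $(\rho,j)\ne(\emptyset,0)$. Define elements of $B$ by
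$$m(p,\rho,j)=j\sqcap\bigsqcap\{\Box(p|_L)\mid L\subseteq\operatorname{dom}p,\ \langle L\rangle\subseteq\rho\},\qquad N(p,\rho,j)=p\rhd m(p,\rho,j).$$
The expression $m$ is a version of De Nicola's saturated normal form. The outer $\rhd$ accounts for actions which belong to no stable offer.

**Lemma 3.3.** *In any $\mathrm{MC}$-algebra:*

1. $N(p,\rho,j)\sqcap N(q,\rho',j')=N(p+q,\rho\cup\rho',j\sqcap j')$;
2. $q\rhd N(p,\rho,j)=N(p+q,\rho,j)$;
3. $N(p,\langle\operatorname{dom}p\rangle,0)=\Box p$ *and* $N(\emptyset,\emptyset,j)=j$.

*Proof.* Put $r=p+q$, and write $x\approx y$ for $r\rhd x=r\rhd y$. By (1), this is a congruence for $\sqcap$. By (M2), $x\approx r|_L\rhd x$ for every $L\subseteq\operatorname{dom}r$. Hence (2) and (M5) give, respectively,
$$\Box(p|_L)\approx r|_L\rhd\Box(p|_L)=\Box(r|_L)\qquad(L\subseteq\operatorname{dom}p),$$
$$\Box(r|_L)\approx r|_{L'}\rhd\Box(r|_L)=\Box(r|_L)\sqcap\Box(r|_{L'})\qquad(L\subseteq L'\subseteq\operatorname{dom}r).$$
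By (3), the sets indexing $m(r,\rho,j)$ are exactly the supersets, within $\operatorname{dom}r$, of those indexing $m(p,\rho,j)$. So $m(p,\rho,j)\approx m(r,\rho,j)$, and Part 2 follows by (M2).

The same argument applies to $q$, so
$$m(p,\rho,j)\sqcap m(q,\rho',j')\approx m(r,\rho,j)\sqcap m(r,\rho',j')=m(r,\rho\cup\rho',j\sqcap j'),$$
where the equality uses (3). Part 1 now follows by (1). Part 3 says that $p\rhd\Box p=\Box p$ and $\emptyset\rhd j=j$, which hold by (2) and (M1). ∎

In the algebra of behaviours, (4) gives
$$[p,\rho,j]=N(p,\rho,\bar\eta(j)),\tag{5}$$
where $\bar\eta(j)=[\emptyset,\emptyset,j]$ for $j\ne0$, and $\bar\eta(0)=0$.

Call an $X$-process *divergence-free* if, for each $w\in T\cap A^*$, either $(w,\emptyset)\in F$ or $wx\in T$ for some $x\in X$. Let $\mathcal M_0(X)$ be the set of finitary divergence-free $X$-processes. By Lemma 3.2, these are the behaviours over the finite subsets of $X$ which have finitely many traces and a proper state at each. They form an $\mathrm{MC}$-algebra, and we put $\eta(x)=[\emptyset,\emptyset,\{x\}]$.

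**Theorem 3.4.** *$\mathcal M_0(X)$ is the free $\mathrm{MC}$-algebra over the set $X$.*

*Proof.* Given $g\colon X\to B$, put $\bar g(j)=\bigsqcap_{x\in j}g(x)\in B^0$. By (5), a homomorphism extending $g$ must satisfy
$$h[p,\rho,j]=N(h\circ p,\rho,\bar g(j)).$$
This equation defines a unique function, by recursion on the length of the longest trace. It preserves $\sqcap$, by induction on the greater of the two lengths, using (4) and Lemma 3.3(1). Parts 2 and 3 of that lemma then show that it preserves $\rhd$ and $\Box$ and extends $g$. ∎

In particular, the initial algebra is the finitary failures model of [GP10]. Further, $\mathcal M_0(X)$ is contained in the algebra of Theorem 2.2. So $\mathrm{MC}$ proves exactly those equations between mixed choice terms which hold in $\mathrm{CSP}(|,\Omega)$.

## 4 Adding recursion

The *convex* theory $\mathrm{MC}_{\mathsf c}$ is $\mathrm{MC}$ with a constant $\Omega$ and the axiom $\Omega\le x$. The *lower*, *strict* and *upper* theories $\mathrm{MC}_{\mathsf l}$, $\mathrm{MC}_{\mathsf s}$ and $\mathrm{MC}_{\mathsf u}$ add to it, respectively,
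$$(\mathsf l)\ \ x\sqcap\Omega=x,\qquad(\mathsf s)\ \ x\sqcap\Omega=\Omega,\qquad(\mathsf u)\ \ x\sqcap y\le x.$$
A theory is *consistent* if it does not prove $x\le y$. The free algebras below show that these four theories are consistent and distinct.

**Proposition 4.1.** *Every consistent extension of $\mathrm{MC}_{\mathsf c}$ by inequations in $\sqcap$ and $\Omega$ is one of the four theories.*

*Proof.* Axiom $(\mathsf u)$ implies $(\mathsf s)$, while $(\mathsf s)$ and $(\mathsf l)$ are jointly inconsistent. It is therefore enough to consider one inequation $V\le W$. We regard its sides as nonempty finite sets consisting of variables and possibly $\Omega$. Consider two conditions:

- (a) Some variable $x$ is in $V\setminus W$. Substituting $\Omega$ for the other variables then yields $(\mathsf s)$.
- (b) $\Omega\notin V$ and $W\not\subseteq V$. Substituting $x$ for the variables in $V$, and $\Omega$ for the rest, then yields $x\le x\sqcap\Omega$, and so $(\mathsf l)$.

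If both hold, the inequation is inconsistent. If (a) fails, then $V\sqcap\Omega\le W$ is provable. In that case the inequation is equivalent to $(\mathsf l)$ if (b) holds. It is provable outright if (b) fails, since then $\Omega\in V$ or $V=W$.

Finally, suppose that only (a) holds. If $\Omega\in V$, the inequation is equivalent to $(\mathsf s)$. Otherwise $W\subsetneq V$ are sets of variables, and it is equivalent to $(\mathsf u)$. ∎

## 5 The stable failures model

For an $\omega$-cpo $X$, let $\mathcal M_{\mathsf l}(X)$ consist of the behaviours over $H(X)$ which never take the value $\bot$. Each has countably many traces. Define
$$P\le Q\iff P\sqcap Q=Q,\qquad\Omega=[\emptyset,\emptyset,\emptyset],\qquad\eta(x)=[\emptyset,\emptyset,{\downarrow}x].$$
Then $\Omega$ is least, and nonempty countable joins exist, calculated pointwise and componentwise. The operations preserve them, and $\eta$ is continuous. So $\mathcal M_{\mathsf l}(X)$ is a continuous $\mathrm{MC}_{\mathsf l}$-algebra.

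**Theorem 5.1.** *For every $\omega$-cpo $X$, the algebra $\mathcal M_{\mathsf l}(X)$ is the free continuous $\mathrm{MC}_{\mathsf l}$-algebra over $X$.*

*Proof.* Let $B$ be such an algebra and let $g\colon X\to B$ be continuous. Since $x=x\sqcap\Omega\le x\sqcap y$, the operation $\sqcap$ is binary join. So $B$ has countable joins, and Lemma 2.1 provides $\bar g\colon H(X)\to B$.

Put $a\cdot x=(a\mapsto x)\rhd\Omega$, and extend this to words by $\varepsilon\cdot x=x$ and $aw\cdot x=a\cdot(w\cdot x)$. By (1) and continuity, each map $w\cdot-$ preserves nonempty countable joins. Let $o_L$ be the menu with domain $L$ and constant value $\Omega$. We have
$$p\rhd x=x\sqcap\bigvee_{a\in\operatorname{dom}p}a\cdot p(a),\qquad \Box p=p\rhd\Box o_{\operatorname{dom}p},\tag{6}$$
the first by (1), (M1) and (M3), and the second by (2). Applying (M5) to $o_{L'}\rhd\Box o_L$ then gives
$$\Box o_{L'}\le\Box o_L\sqcap\bigvee_{a\in L'}a\cdot\Omega\qquad(L\subseteq L').\tag{7}$$

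For a state define
$$v(K,\rho,j)=\bar g(j)\sqcap\bigvee_{a\in K}a\cdot\Omega\ \sqcap\bigvee\{\Box o_L\mid L\subseteq K\text{ finite},\ \langle L\rangle\subseteq\rho\}.$$
The map $v$ is monotone. We claim that it preserves the join of any nonempty countable family of states $(K_i,\rho_i,j_i)$. Only the last term needs attention. Suppose that $L'\subseteq\bigcup_iK_i$ is finite and $\langle L'\rangle\subseteq\bigcup_i\rho_i$. By (3), there are $i$ and $L\subseteq L'\cap K_i$ with $\langle L\rangle\subseteq\rho_i$. Then (7) places $\Box o_{L'}$ below $\bigvee_iv(K_i,\rho_i,j_i)$, proving the claim.

Now set
$$h(P)=\bigvee\{w\cdot v(P(w))\mid w\text{ a trace of }P\}.\tag{8}$$
By the claim, $h$ preserves nonempty countable joins. So it is continuous and preserves $\sqcap$. Separating the empty trace from the others, and using $a\cdot\Omega\le a\cdot h(p(a))$, we find
$$h[p,\rho,j]=\bar g(j)\sqcap\bigvee_{a\in\operatorname{dom}p}a\cdot h(p(a))\ \sqcap\bigvee\{\Box o_L\mid L\subseteq\operatorname{dom}p,\ \langle L\rangle\subseteq\rho\}.$$
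With (6), this shows that $h$ preserves $\Omega$, $\rhd$ and $\Box$, and that $h\circ\eta=g$.

For uniqueness, first take $B=\mathcal M_{\mathsf l}(X)$ and $g=\eta$. Then $w\cdot v(\sigma)$ is the least behaviour with state $\sigma$ at $w$, so the right side of (8) is $P$. This expresses $P$ in terms of $\eta$, the operations and countable joins. Every homomorphism preserves the operations and countable joins, so one extending $g$ must be given by (8). ∎

The same proof applies with other bounds on size. The finite version connects our theory with that of [GP10], and the unbounded version accounts for the entire stable failures model.

**Proposition 5.2.**

1. *The equational theory $\mathrm{MC}+(\mathsf l)$ is equivalent to $\mathrm{CSP}(|,\Omega)$ under the translations $\Box^\Omega p=p\rhd\Omega$ and $p\rhd x=x\sqcap\Box^\Omega p$.*
2. *Allow menus with arbitrary domains and internal choices of arbitrary families. Take as axioms those of a complete semilattice with empty choice $\Omega$, (M1)–(M5), and (1) for all nonempty families. Then the free algebra over a set $X$ consists of all $X$-processes.*

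*Proof.* In both parts, order an algebra by $x\le y\iff x\sqcap y=y$.

For Part 1, read the proof of Theorem 5.1 with finitary $X$-processes in place of $\mathcal M_{\mathsf l}(X)$. All joins are then finite, so continuity is not needed. By this and Theorem 2.2, the two theories have the same free algebras, and by Lemma 3.2 their operations correspond under the translations. An equation is provable exactly when it holds in all free algebras, so the translations are mutually inverse interpretations.

For Part 2, delete "finite" and "countable" from the definitions of menus, refusal families and states, and allow all subsets of $X$ as results. The proof of Lemma 3.2, with $L=\mathrm{fut}(w)\setminus W$, now gives all $X$-processes. They satisfy the axioms, as (4) holds for arbitrary nonempty families. The infinitary form of (1) gives both the first equation of (6) and the preservation of nonempty joins by $a\cdot-$. The rest of the proof of Theorem 5.1 applies with the same deletions. ∎

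By Part 1, $\mathrm{MC}_{\mathsf l}$ is $\mathrm{CSP}(|,\Omega)$ together with $\Omega\le x$. We can therefore settle the first problem.

**Corollary 5.3.** *Let $X$ be a set. The free continuous algebra over $X$ for $\mathrm{CSP}(|,\Omega)$ with $\Omega\le x$ consists of the countable $X$-processes satisfying (C), ordered by inclusion. If $A$ is finite, these are all the countable $X$-processes. If $A$ is infinite, the countable $X$-processes are not isomorphic to the free algebra, even as a semilattice.*

*Proof.* For discrete $X$, the elements of $H(X)$ are the countable subsets. So the first two assertions follow from Theorem 5.1 and Lemma 3.2.

An element of the free algebra is determined by $T$ and by the pairs $(w,L)$ with $L\subseteq\mathrm{fut}(w)$ finite and $(w,A\setminus L)\in F$. These data form a countable set which increases with the process. So for each $P$ there are at most $\mathfrak c=2^{\aleph_0}$ elements $Q$ with $Q\sqcap P=P$.

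Now let $K=\{a_n,b_n\mid n\in\mathbb N\}$ consist of distinct actions. Let $\mathcal A$ be the antichain of the $\mathfrak c$ subsets of $K$ which contain exactly one of $a_n,b_n$ for each $n$. For $\mathcal B\subseteq\mathcal A$ put
$$P_{\mathcal B}=\bigl(\{\varepsilon\}\cup K,\ \{(\varepsilon,W)\mid W\cap L=\emptyset\text{ for some }L\in\mathcal B\}\bigr).$$
These are countable $X$-processes, distinct by (3). All $2^{\mathfrak c}$ of them satisfy $P_{\mathcal B}\sqcap P_{\mathcal A}=P_{\mathcal A}$. ∎

The simplest process violating (C) is the deterministic choice of infinitely many actions. Adding such choices as operations would not rescue the conjecture. If $X$ is countable and there are at most $\mathfrak c$ operations, each of countable arity, then the closure of $\eta(X)$ under the operations and lubs of sequences has at most $\mathfrak c$ elements. That closure is the whole free algebra.

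## 6 Failures and divergences

### 6.1 The algebras

Fix an $\omega$-cpo $X$. Put $S=U(X)$ for the upper theory, and $S=C(X)$ for the strict and convex theories. Let $\Lambda$ consist of $\bot$, $\mathsf{no}$ and the proper states with results in $S^0$. The *shape* of a state $(K,\rho,j)$ records $K$, $\rho$ and whether $j=0$. The elements $\bot$ and $\mathsf{no}$ are their own shapes. We order $\Lambda$ as follows.

- In the upper case, $\lambda\le\mu$ iff $\lambda\sqcap\mu=\lambda$.
- In the strict case, $\lambda\le\mu$ iff $\lambda=\bot$, or $\lambda=\mu$, or they are states of the same shape whose results satisfy $j\le j'$ in $S$.

For $\theta\in\{\mathsf s,\mathsf u\}$, let $\mathcal M_\theta(X)$ consist of the behaviours with values in $\Lambda$, ordered pointwise. Let $\Omega$ be the constantly $\bot$ behaviour, and put $\eta(x)=[\emptyset,\emptyset,\{x\}]$.

For the convex theory, let $\gamma\colon C(X)\to H(X)$ be the homomorphism extending $x\mapsto{\downarrow}x$. Put $\gamma(0)=\emptyset$, $\gamma(K,\rho,j)=(K,\rho,\gamma(j))$ and $\gamma(\mathsf{no})=\mathsf{no}$. Call $(P,Q)\in\mathcal M_{\mathsf l}(X)\times\mathcal M_{\mathsf s}(X)$ *consistent* if
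$$P(w)=\gamma(Q(w))\quad\text{whenever }Q(w)\ne\bot.$$
Let $\mathcal M_{\mathsf c}(X)$ be the set of consistent pairs, with the componentwise order, operations and unit.

**Lemma 6.1.** *For $\theta\in\{\mathsf s,\mathsf u,\mathsf c\}$, $\mathcal M_\theta(X)$ is a continuous $\mathrm{MC}_\theta$-algebra with pointwise lubs, and $\eta$ is continuous.*

*Proof.* Every increasing sequence in $\Lambda$ has eventually constant shape. This is immediate in the strict case. In the upper case $\bot$ is least and $\mathsf{no}$ is greatest. Along a sequence of states the finite sets $K$ decrease, the families $\rho$ decrease through finitely many possibilities, and a result $0$ stays $0$.

Among elements of one shape, the order is either trivial or that of $S$. So $\Lambda$ is an $\omega$-cpo: the lub of a sequence has its eventual shape, with the result, if any, calculated in $S$. The operation $\sqcap$ on $\Lambda$ is monotone, as are the maps $\lambda\mapsto(K,\emptyset,0)\sqcap\lambda$ on $\Lambda\setminus\{\mathsf{no}\}$, for finite $K$. They are continuous on arguments of fixed shape, and hence continuous.

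Each condition defining a behaviour concerns only the shapes at one or two words. So behaviours are closed under pointwise lubs. The operations and $\eta$ are continuous at each word, by the preceding paragraph. The axioms of $\mathrm{MC}$ hold by Lemma 3.1, and the others by the definitions of $\Omega$ and the order. This deals with $\mathsf s$ and $\mathsf u$.

For $\mathsf c$, it suffices to show that the consistent pairs are closed under the operations and lubs, and contain $\eta(X)$. They are closed under $\sqcap$ and lubs because $\gamma$ preserves these on $\Lambda\setminus\{\bot\}$. The pair $(\Omega,\Omega)$ is consistent. If $p=(p_1,p_2)$ is a menu of consistent pairs, then
$$[p,\rho,j]:=\bigl([p_1,\rho,\gamma(j)],[p_2,\rho,j]\bigr)\tag{9}$$
satisfies the consistency condition, whether or not its state at $\varepsilon$ is proper. This deals with $\eta$, $\Box$ and $\rhd$. ∎

Call an element $x$ of an algebra *divergent* if $x\sqcap\Omega=x$. In $\mathcal M_{\mathsf s}(X)$ and $\mathcal M_{\mathsf u}(X)$ only $\Omega$ is divergent. In $\mathcal M_{\mathsf c}(X)$ the divergent elements are the pairs $(P,\Omega)$, for arbitrary $P\in\mathcal M_{\mathsf l}(X)$. With notation (9), the three algebras share two properties.

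- (A) The non-divergent elements are exactly the nodes $[p,\rho,j]$ with a proper state at $\varepsilon$. They satisfy (4), (5) and $q\rhd[p,\rho,j]=[p+q,\rho,j]$.
- (B) An increasing sequence either consists of divergent elements and has a divergent lub, or eventually consists of nodes $[p_i,\rho,j_i]$ of one shape at $\varepsilon$. In the second case the $p_i$ and $j_i$ increase, and the lub is $[\bigvee p_i,\rho,\bigvee j_i]$.

### 6.2 The universal property

The following lemma lets us use Theorem 5.1 on the divergent elements.

**Lemma 6.2.** *Let $B$ be a continuous $\mathrm{MC}_{\mathsf c}$-algebra, let $B_\Omega$ be its set of divergent elements, and put $d(x)=x\sqcap\Omega$. Then*
$$p\rhd x=(d\circ p)\rhd x\in B_\Omega\qquad(x\in B_\Omega).\tag{10}$$
*With $d(\Box p)$ as deterministic choice and the remaining structure inherited, $B_\Omega$ is a continuous $\mathrm{MC}_{\mathsf l}$-algebra, and $d\colon B\to B_\Omega$ is a homomorphism.*

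*Proof.* The map $d$ is continuous, idempotent and below the identity, so its image $B_\Omega$ is closed under lubs. It preserves $\sqcap$ and $\Omega$. By (M3), $d(p\rhd x)=p\rhd d(x)$, so $p\rhd x$ is divergent if $x$ is.

Let $o$ be the constantly $\Omega$ menu on $\operatorname{dom}p$, so that $d\circ p=p+o$. For divergent $x$ we have $x=x\sqcap\Omega\le x\sqcap(o\rhd\Omega)=o\rhd x$. Hence
$$p\rhd x\le p\rhd(o\rhd x)=(d\circ p)\rhd x\le p\rhd x.$$
This proves (10), and so $d$ preserves $\rhd$. Using (2), we also have
$$d(\Box p)=d(p\rhd\Box p)=(d\circ p)\rhd d(\Box p)=d((d\circ p)\rhd\Box p)=d(\Box(d\circ p)).$$
Thus $d$ is a surjective homomorphism, and $B_\Omega$ satisfies the equations of $\mathrm{MC}$. It satisfies $\Omega\le x$ and $(\mathsf l)$ by construction. ∎

Note that a homomorphism $B\to B'$ restricts to a homomorphism $B_\Omega\to B'_\Omega$.

**Theorem 6.3.** *For every $\omega$-cpo $X$ and every $\theta\in\{\mathsf s,\mathsf u,\mathsf c\}$, the algebra $\mathcal M_\theta(X)$ is the free continuous $\mathrm{MC}_\theta$-algebra over $X$.*

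*Proof.* Write $M=\mathcal M_\theta(X)$. Let $B$ be a continuous $\mathrm{MC}_\theta$-algebra, let $g\colon X\to B$ be continuous, and let $\bar g\colon S\to B$ be its extension to a semilattice homomorphism.

*The divergent part.* There is a unique homomorphism $k\colon M_\Omega\to B_\Omega$ with $k\circ d\circ\eta=d\circ g$. For $\mathsf s$ and $\mathsf u$ this is because both algebras have one element. For $\mathsf c$ it follows from Theorem 5.1, as $P\mapsto(P,\Omega)$ is an isomorphism $\mathcal M_{\mathsf l}(X)\cong M_\Omega$ taking the unit to $d\circ\eta$.

Put $e=k\circ d$, a homomorphism $M\to B_\Omega$. Then $e\circ\bar\eta=d\circ\bar g$, as these semilattice homomorphisms on $S$ agree on $X$.

*Approximations.* We use approximations of finite depth, as in the solution of domain equations [SP82]. Define $h_n\colon M\to B$ by $h_0=e$ and
$$h_{n+1}(t)=e(t)\quad(t\text{ divergent}),\qquad h_{n+1}[p,\rho,j]=N(h_n\circ p,\rho,\bar g(j)).$$
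We prove by induction that $d\circ h_n=e$, that $h_n$ preserves $\sqcap$, and that $h_n$ is continuous. All three hold for $n=0$.

The first assertion for $n+1$ is clear on divergent elements. On a node, since $d$ and $e$ are homomorphisms, (5) gives
$$d(h_{n+1}[p,\rho,j])=N_{B_\Omega}(e\circ p,\rho,e(\bar\eta(j)))=e[p,\rho,j].$$

For two nodes, preservation of $\sqcap$ follows from (4), Lemma 3.3(1) and the induction hypothesis. If $t$ is divergent then so is $t\sqcap t'$, and
$$h_{n+1}(t)\sqcap h_{n+1}(t')=e(t)\sqcap\Omega\sqcap h_{n+1}(t')=e(t)\sqcap e(t')=h_{n+1}(t\sqcap t').$$

For $\mathsf u$, monotonicity follows, as $\sqcap$ is binary meet. For the other theories, let $t\le t'$. If $t$ is divergent then
$$h_{n+1}(t)=e(t)\le e(t')=d(h_{n+1}(t'))\le h_{n+1}(t').$$
Otherwise $t$ and $t'$ are nodes of the same shape at $\varepsilon$. For a fixed shape $N$ is a fixed term, and so is monotone and continuous in its menu and result. This gives monotonicity and, by (B) and the continuity of $e$, continuity. The induction is complete.

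*Existence.* We have $h_0=d\circ h_1\le h_1$, and so $h_n\le h_{n+1}$ for all $n$. Let $h=\bigvee_nh_n$. It is continuous, preserves $\sqcap$, agrees with $e$ on divergent elements, and satisfies
$$d\circ h=e,\qquad h[p,\rho,j]=N(h\circ p,\rho,\bar g(j)).$$
In particular it preserves $\Omega$. By Lemma 3.3, it extends $g$, preserves $\Box$, and preserves $q\rhd t$ when $t$ is a node. When $t$ is divergent, (10) gives
$$h(q\rhd t)=e(q\rhd t)=(d\circ h\circ q)\rhd e(t)=(h\circ q)\rhd h(t).$$
So $h$ is a homomorphism.

*Uniqueness.* Let $\pi_n$ be the maps $h_n$ for $B=M$ and $g=\eta$. Then $\pi_0=d$, every $\pi_n$ fixes the divergent elements, and $\pi_{n+1}[p,\rho,j]=[\pi_n\circ p,\rho,j]$. By induction, $\pi_n(t)$ agrees with $t$ at all words of length less than $n$. Hence $\bigvee_n\pi_n$ is the identity.

Let $h'$ be any homomorphism extending $g$. Its restriction to $M_\Omega$ is $k$, and $h'\circ\bar\eta=\bar g$. Induction using (5) now gives $h'\circ\pi_n=h_n$. Therefore $h'=\bigvee_nh_n=h$. ∎

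The use of powerdomains here cannot be avoided. The map $\bar\eta$ is an order isomorphism from $S$ onto the elements with no initial action, failure or divergence. So any description of $\mathcal M_\theta(X)$ includes one of $S$.

To finish the second problem we identify the initial algebras. A *failures/divergences process* [BR85, Ros98], without termination, is a pair $(F,D)$ such that:

- $(T,F)$ is an $\emptyset$-process, where $T=\{w\mid(w,\emptyset)\in F\}$;
- $D\subseteq A^*$ is closed under extension, and $D\times\mathcal P(A)\subseteq F$.

It is *finitely generable* if $\mathrm{fut}(w)$ is finite for all $w\in T\setminus D$.

**Corollary 6.4.** *The finitely generable failures/divergences processes form the initial continuous $\mathrm{MC}_{\mathsf u}$-algebra under the refinement order, and the initial continuous $\mathrm{MC}_{\mathsf s}$-algebra under the definedness order.*

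*Proof.* When $X$ is empty, $S^0=\{0\}$. Send $(F,D)$ to the behaviour with value $\bot$ on $D$, value $\mathsf{no}$ outside $T$, and value $(\mathrm{fut}(w),\{W\mid(w,W)\in F\},0)$ at every other $w$. As in Lemma 3.2, this is a bijection onto the behaviours with values in $\Lambda$, and it takes componentwise union to $\sqcap$.

The upper order is therefore reverse inclusion, which is refinement. In the strict order, $P\le Q$ means that every word at which $P$ does not diverge is also non-divergent for $Q$, with the same failures and futures. This is the definedness order of [Ros92]. ∎

## 7 The deconstructors

We now interpret the remaining constructs of the calculus of [GP10, Section 7]. Throughout, $\mathcal M$ is any of $\mathcal M_0$, $\mathcal M_{\mathsf l}$, $\mathcal M_{\mathsf s}$, $\mathcal M_{\mathsf u}$ and $\mathcal M_{\mathsf c}$. We write $g^\dagger$ for the homomorphic extension of $g\colon X\to\mathcal M(Y)$.

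### 7.1 Relabelling and concealment

We treat these together. Let $f\colon A\rightharpoonup A$ be a partial function, with the actions outside its domain to be concealed. For a menu $p$ over an $\mathrm{MC}$-algebra $B$, define a menu $fp$ with domain $f(\operatorname{dom}p)$, and an element $\tau p\in B^0$, by
$$(fp)(b)=\bigsqcap_{f(a)=b}p(a),\qquad\tau p=\bigsqcap_{a\notin\operatorname{dom}f}p(a),$$
where $a$ ranges over $\operatorname{dom}p$. Then $f(p+q)=fp+fq$ and $\tau(p+q)=\tau p\sqcap\tau q$. Let $B^f$ be $B$ with $\rhd$ and $\Box$ replaced by
$$p\rhd^fx=fp\rhd(x\sqcap\tau p),\qquad\Box^fp=\begin{cases}\Box(fp)&(\tau p=0)\\ fp\rhd\tau p&(\tau p\ne0).\end{cases}$$

**Proposition 7.1.** *$B^f$ is an $\mathrm{MC}$-algebra. It is a continuous $\mathrm{MC}_\theta$-algebra whenever $B$ is.*

*Proof.* (M1) and (M3) are immediate. Both sides of (M2) equal $f(p+q)\rhd(x\sqcap\tau p\sqcap\tau q)$. In (M4), either $\tau p=\tau q=0$ and we use (M4) in $B$, or neither is $0$ and we use (1).

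For (M5) there are three cases. If $\tau p=\tau q=0$, we use (M5) in $B$. If $\tau q\ne0$, both sides equal $f(p+q)\rhd(\tau p\sqcap\tau q)$, by (M2), (M3) and (1). If $\tau q=0\ne\tau p$, the left side is $fp\rhd(\Box(fq)\sqcap\tau p)$. By (M2) and (M3), the right side is
$$\Box(fq)\sqcap\bigl((fp+fq)\rhd\tau p\bigr)=fp\rhd\bigl((fq\rhd\Box(fq))\sqcap\tau p\bigr),$$
and the two agree by (2).

The new operations are given by terms, and $\sqcap$, $\Omega$ and the order are unchanged. The second assertion follows. ∎

We thus obtain a unique homomorphism $h_X\colon\mathcal M(X)\to\mathcal M(X)^f$ extending $\eta$. For total $f$ it is relabelling. For the identity on $A\setminus\{a\}$ it is concealment of $a$. Under the translations of Proposition 5.2, the defining equations become those of [GP10, Section 7], so on $\mathcal M_0(X)$ we recover the operators given there. Moreover,
$$h_Y\circ g^\dagger=(h_Y\circ g)^\dagger\circ h_X,\tag{11}$$
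since both sides are homomorphisms $\mathcal M(X)\to\mathcal M(Y)^f$ extending $h_Y\circ g$. This is the polymorphic form of the law $(P;Q)\backslash a=(P\backslash a);(Q\backslash a)$.

No such concealment operator exists for the theory $\mathrm{CSP}(|)$. Its only operations are $\sqcap$ and $\Box p$, and its initial algebra is the finitary failures model [GP10, Section 5].

**Proposition 7.2.** *Suppose $A$ contains distinct actions $a,b,c$. There is no family of functions $h_X$ on the free $\mathrm{CSP}(|)$-algebras satisfying (11) such that $h_\emptyset$ is concealment of $a$.*

*Proof.* Suppose there were, and let the term $u(x)$ represent $h_{\{x\}}(a\to x\mid b\to\mathtt{Stop})$. By (11), for every closed $P$ not involving $a$,
$$u(P)=(a\to P\mid b\to\mathtt{Stop})\backslash a.$$
The term $u$ is an internal choice of summands, each either $x$ or a deterministic choice. The only initial action of $u(\mathtt{Stop})$ is $b$, so some summand is a deterministic choice with domain exactly $\{b\}$. Hence $u(c\to\mathtt{Stop})$ has the failure $(\varepsilon,\{c\})$. But $(a\to c\to\mathtt{Stop}\mid b\to\mathtt{Stop})\backslash a$ does not. ∎

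### 7.2 The binary operators

As in [GP10], we define these explicitly. In $\mathcal M_{\mathsf c}$ the definitions are applied componentwise.

External choice $P\mathbin\Box Q$ agrees with $P\sqcap Q$ except in one respect. When $P(\varepsilon)$ and $Q(\varepsilon)$ are states, their refusal families are intersected.

For the parallel operators we need a product $j\otimes j'$ of results. For finite sets it is the cartesian product, and for $H$ it is the closure of that product. For $C$ and $U$ it is the unique continuous map which preserves $\sqcap$ in each argument and satisfies $\{x\}\otimes\{y\}=\{(x,y)\}$. This map is obtained by applying the universal property in each argument in turn. The product is $0$ when either argument is.

Given a state $(K,\rho,j)$, put $\rho^+=\rho$ if $j=0$, and $\rho^+=\langle\emptyset\rangle$ otherwise. This expresses that a component which has finished refuses everything while it waits. Writing $\rho\vee\rho'=\{W\cup W'\mid W\in\rho,\ W'\in\rho'\}$, define
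$$(K,\rho,j)\parallel(K',\rho',j')=\bigl(K\cap K',\ (\rho^+\vee\rho')\cup(\rho\vee\rho'^+),\ j\otimes j'\bigr),$$
$$(K,\rho,j)\mathbin{|||}(K',\rho',j')=\bigl(K\cup K',\ (\rho^+\cap\rho')\cup(\rho\cap\rho'^+),\ j\otimes j'\bigr).$$
These are states, since $\langle L\rangle\vee\langle L'\rangle=\langle L\cap L'\rangle$ and $\langle L\rangle\cap\langle L'\rangle=\langle L\cup L'\rangle$.

Let $\star$ be either operator. For $\parallel$, the only *splitting* of a word $w$ is $(w,w)$. For $|||$, its splittings are the pairs $(u,v)$ of which $w$ is an interleaving. A splitting $(u,v)$ is *active* if $u$ is a trace of $P$ and $v$ is a trace of $Q$.

Put $(P\star Q)(w)=\bot$ if some prefix of $w$ has an active splitting $(u,v)$ with $P(u)=\bot$ or $Q(v)=\bot$. Otherwise put
$$(P\star Q)(w)=\bigsqcap\{P(u)\star Q(v)\mid(u,v)\text{ an active splitting of }w\},$$
the empty choice being $\mathsf{no}$.

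Replacing $\rho^+$ by $\rho$ gives the definitions of [GP10], so the two agree on processes without results. The change is needed for $\mathcal M_0$: their definition gives $\eta(x)\parallel\mathtt{Stop}=\Omega$, whereas ours gives $\mathtt{Stop}$, as with distributed termination in [Ros98].

**Proposition 7.3.** *These definitions give maps $\Box\colon\mathcal M(X)^2\to\mathcal M(X)$ and $\parallel,|||\colon\mathcal M(X)\times\mathcal M(Y)\to\mathcal M(X\times Y)$. They are continuous in the four ordered cases.*

*Proof.* Suppose $(P\star Q)(w)\ne\bot$. Then $wa$ has an active splitting exactly when $a$ is in the first component of $P(u)\star Q(v)$ for some active splitting $(u,v)$ of $w$. It follows that $P\star Q$ is a behaviour. It has finitely many traces if $P$ and $Q$ do.

The operation $\star$ preserves properness of states. If both results are nonzero, so is their product. If, say, $j'=0$, then both $\rho'$ and $\rho^+$ contain $\emptyset$, and so does the new refusal family.

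For $\mathsf l$, the operation $\star$ preserves nonempty countable joins in each argument, on states and hence on behaviours.

For $\mathsf s$ and $\mathsf u$, it is monotone and continuous on states. Increasing $P$ and $Q$ creates no new active splittings and no new values $\bot$. For $\mathsf s$ it also removes no active splitting of a word at which $P\star Q$ is not $\bot$. This gives monotonicity. Continuity follows because $(P\star Q)(w)$ depends on finitely many values of $P$ and $Q$, whose shapes are eventually constant along increasing sequences.

For $\mathsf c$, the map $\gamma$ commutes with $\star$ on states. Indeed, it commutes with $\otimes$, by the universal property. It also sends nonzero results to nonempty sets, since those form a continuous subsemilattice of $H(X)$ containing every ${\downarrow}x$. At a word where the strict component of the composition is not $\bot$, the two components have the same active splittings. So consistency is preserved.

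External choice differs from $\sqcap$ only by intersecting refusal families at $\varepsilon$. Intersection preserves their nonemptiness, distributes over unions and is unaffected by $\gamma$, so the same conclusions hold. ∎

Theorem 3.4 and Propositions 7.1 and 7.3 together solve the third problem: $\mathcal M_0$ interprets every construct of the calculus of [GP10] other than $\Omega$.

## 8 Discussion

We have described the free algebras, over all $\omega$-cpos, of every consistent theory obtained from mixed choice by adding a least element and laws in $\sqcap$ and $\Omega$. The resulting monads are strong, as are all free algebra monads of this kind [HPP06]. Each therefore interprets the combination of CSP with the computational $\lambda$-calculus, with recursion at all function types given by least fixed points.

We have not given an operational semantics for that language, and our binary operators are defined concretely rather than by an algebraic scheme. There is also a difference between the two standard models when the alphabet is infinite. Proposition 5.2 presents the entire stable failures model by an infinitary theory, while Corollary 6.4 covers the finitely generable part of the failures/divergences model. Unbounded internal choice is not continuous in the latter model, so its treatment as a constructor would require a setting other than continuous algebras.
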